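\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MGS}{\textsc{Minimum Geodetic Set}}

\title{The approximability of geodetic sets on chordal and interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is \emph{geodetic} if the shortest paths between its members cover all vertices of the graph. We show that, unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time approximation ratio for \MGS{} on chordal graphs of order $n$ is $\Theta(\log\log n)$. More precisely, we give an $O(\log\log \ell)$-approximation algorithm for chordal graphs of leafage $\ell$, and we prove a matching NP-hardness result. On interval graphs, the algorithm has a constant ratio. We also prove that on interval graphs the problem is W[1]-hard when parameterized by the solution size, and has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. This answers, for both graph classes, the questions of Chakraborty, Das, Foucaud, Gahlawat and Lajou on constant-factor approximation and on fixed-parameter tractability.
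\end{abstract}

\section{Introduction}

Let $G$ be a graph with distance function $d$. For vertices $u$ and $v$, write $I(u,v)$ for the set of vertices $w$ with $d(u,w)+d(w,v)=d(u,v)$. A set $S$ \emph{covers} $w$ if $w\in I(u,v)$ for some $u,v\in S$, and $S$ is a \emph{geodetic set} if it covers every vertex. The smallest size of a geodetic set is the \emph{geodetic number} $g(G)$. The problem \MGS{} of finding a set of this size goes back to Harary, Loukakis and Tsouros~\cite{HLT}. We study it on \emph{chordal graphs}, the intersection graphs of subtrees of a tree, which have been central to graph convexity since the work of Farber and Jamison~\cite{FJ}. We also study \emph{interval graphs}, for which the tree is a path.

The problem is NP-hard on chordal graphs and polynomial-time solvable on split graphs~\cite{DK,DPRS} and on proper interval graphs~\cite{Ekim}. Chakraborty, Das, Foucaud, Gahlawat and Lajou~\cite{CDFGL} proved that it is NP-hard on interval graphs, and that it is FPT on chordal graphs when parameterized by treewidth. On general graphs it is NP-hard even for constant pathwidth~\cite{Tale}, and it is W[1]-hard for the solution size~\cite{KK}. It has an $O(n^{1/3}\log n)$-approximation algorithm~\cite{CFGGR}, and a ratio of $o(\log n)$ is NP-hard to achieve~\cite{CFGGR,DIT}. The first two open questions of~\cite{CDFGL} ask whether interval graphs or chordal graphs allow an FPT algorithm for the parameter $g(G)$, and whether they allow a constant-factor approximation.

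\medskip\noindent\textbf{Our results.} We answer both questions for both classes, and we find the optimal approximation ratio on chordal graphs up to a constant factor. The \emph{leafage} of a chordal graph is the smallest number of leaves of a tree in which the graph can be represented. It is at most $g(G)$, and it is at most~$2$ for interval graphs.

\begin{theorem}\label{thm:alg}
\MGS{} has a deterministic polynomial-time $O(\log\log(\ell+2))$-approximation algorithm on chordal graphs, where $\ell$ is the leafage. In particular, the ratio is $O(\log\log n)$ on chordal graphs of order $n$, and it is constant on interval graphs.
\end{theorem}

The doubly logarithmic factor is necessary.

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ such that it is NP-hard to approximate \MGS{} within $\gamma\log\log n$ on chordal graphs of order $n$. Moreover, for every sufficiently large fixed $\ell$, it is NP-hard to approximate it within $\gamma\log\log\ell$ on chordal graphs of leafage at most $\ell$.
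\end{theorem}

The two bounds have the same source. After a small number of vertices have been chosen, each remaining vertex must be covered by a pair with one member above it and one member below it in the tree. A solution vertex can be the lower member on only $O(\log\ell)$ paths of a heavy path decomposition. This leaves about $g(G)\log\ell$ essentially different constraints, and rounding them costs a factor $\log\log\ell$. For the lower bound, we reuse the same lower members on many levels of a tree, and we place independent copies of a hard hypergraph on each level.

On interval graphs, the constant in Theorem~\ref{thm:alg} cannot be brought arbitrarily close to~$1$, and trying all sets of size $k$ is close to optimal for the exact problem.

\begin{theorem}\label{thm:interval}
The following hold on interval graphs of diameter~$2$.
\begin{enumerate}[label=(\alph*)]
\item Deciding whether $g(G)\le k$ is W[1]-hard when parameterized by $k$. Assuming the Exponential Time Hypothesis (ETH), it cannot be done in time $f(k)\,n^{o(k/\log k)}$ for any computable function $f$.
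\item For some $\varepsilon>0$, it is NP-hard to approximate $g(G)$ within $1+\varepsilon$.
\end{enumerate}
\end{theorem}

Several of our tools come from earlier work. Replacing heavy ranges by a small family of canonical subsets is an idea from the theory of $\varepsilon$-nets; see Aronov, Ezra and Sharir~\cite{AES}, where a factor $\log\log$ arises in a similar way, and Mustafa and Ray~\cite{MuR}. Shifted parallel \emph{tracks} that carry information across a construction were introduced for this problem in~\cite{CDFGL}. Our hard hypergraphs come from the reduction of Lund and Yannakakis~\cite{LY}, used with bounded degrees as by Trevisan~\cite{Tre}. The chains of inequalities behind Theorem~\ref{thm:interval} are in the spirit of Marx and Sidiropoulos~\cite{MS}.

\medskip\noindent\textbf{Structure of the paper.} Section~\ref{sec:prelim} describes coverage in terms of the tree. Theorems~\ref{thm:alg}, \ref{thm:hard} and~\ref{thm:interval} are proved in Sections~\ref{sec:alg}, \ref{sec:hard} and~\ref{sec:interval}, respectively. Section~\ref{sec:conclusion} lists open problems.

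\section{Preliminaries}\label{sec:prelim}

The geodetic number is additive over components, so all input graphs are taken to be connected. Logarithms are in base~$2$. A vertex whose neighbourhood is a clique is \emph{simplicial}, and it belongs to every geodetic set.

A \emph{tree model} of $G$ is a tree $T$ with a subtree $T_v$ for each vertex $v$, such that distinct vertices are adjacent exactly when their subtrees share a node. A graph is chordal if and only if it has a tree model~\cite{Gav}. In a \emph{clique tree}, the nodes are the maximal cliques of $G$, and $T_v$ consists of those containing $v$. The leafage is attained by a clique tree, which can be computed in polynomial time~\cite{LMW,HS}.

\begin{definition}
Fix a tree model. The \emph{ball} $B(u,r)$ is the union of the subtrees $T_x$ with $d(u,x)\le r$. An ordered pair $(t,t')$ of adjacent nodes is an \emph{exit} of $u$ if some ball of $u$ contains $t$ but not $t'$. This exit \emph{points to} every node in the component of $T-tt'$ that contains $t'$.
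\end{definition}

Balls of negative radius are empty. For $r,s\ge0$, the ball $B(u,r)$ is a subtree, $B(u,r+1)$ is the union of all $T_x$ that meet $B(u,r)$, and
\begin{equation}\label{eq:balls}
B(u,r)\cap B(v,s)\neq\emptyset\quad\Longleftrightarrow\quad d(u,v)\le r+s+1 .
\end{equation}

\begin{lemma}\label{lem:exits}
Let $u,v,w$ be vertices of $G$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $T_w$ contains a path $t_0\dots t_k$ with $k\ge1$, that $(t_0,t_1)$ is an exit of $u$, and that $(t_k,t_{k-1})$ is an exit of $v$. Then $w\in I(u,v)$.
\item If $w\in I(u,v)\setminus\{u,v\}$ and $t$ is a node of $T_w$, then $u$ or $v$ has an exit that is an edge of $T_w$ and points to $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B(u,r)$ and $B(v,s)$ be balls that define the two exits. They are disjoint, and both meet $T_w$. By~\eqref{eq:balls}, we get $d(u,v)\ge (r+1)+(s+1)\ge d(u,w)+d(w,v)$.

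(b) By~\eqref{eq:balls}, the balls $B(u,d(u,w)-1)$ and $B(v,d(v,w)-1)$ both meet $T_w$ and are disjoint. One of them avoids $t$. A path in $T_w$ from this ball to $t$ leaves the ball through the required exit.
\end{proof}

\section{Approximation algorithm for chordal graphs}\label{sec:alg}

Let $G$ be a chordal graph of order $n$. We may assume that it is not complete. Let $T$ be a clique tree of $G$ with $\ell\ge2$ leaves, where $\ell$ is the leafage. We first round a linear program so that each vertex still to be covered gives two large sets to hit (Section~\ref{ss:lp}). We then show that these sets are highly structured (Section~\ref{ss:paths}), and we hit them in two rounds (Section~\ref{ss:alg}).

\subsection{A linear relaxation}\label{ss:lp}

For a vertex $w$ and a node $t$ of $T_w$, let $H(w,t)$ consist of $w$ and all vertices with an exit in $T_w$ that points to $t$. By Lemma~\ref{lem:exits}(b), every geodetic set meets every $H(w,t)$. We compute an optimal solution of the linear program
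\[
\text{minimize } \sum_{u}y_u\quad\text{subject to}\quad y\ge0\ \text{ and }\sum_{u\in H(w,t)}y_u\ge1\ \text{ for all $w$ and all $t\in T_w$.}
\]
Its value $Y$ is at most $g(G)$.

For adjacent nodes $t,t'$, choose a vertex $z(t,t')$ that lies in the clique $t$ but not in the clique $t'$. Then $(t,t')$ is an exit of $z(t,t')$. If $T_w$ is a single node $t$, then $H(w,t)=\{w\}$, so $y_w\ge1$. This applies to $w=z(t,t')$ whenever $t$ is a leaf. Hence $\ell\le Y$.

Let $S_0$ contain all vertices $w$ with $y_w\ge1/2$, together with $z(t,t')$ and $z(t',t)$ for every edge $tt'$ that has an end of degree at least~$3$. There are at most $3\ell$ such edges, so $|S_0|\le 8Y$. If $w\notin S_0$, then $T_w$ has at least one edge. If $T_w$ also contains a node of degree at least~$3$ in $T$, then $S_0$ covers $w$ by Lemma~\ref{lem:exits}(a). We call $w$ \emph{pending} if $w\notin S_0$ and all nodes of $T_w$ have degree at most~$2$ in $T$. It remains to cover the pending vertices.

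Root $T$ at a leaf, and link every node that has children to a child with the most leaves below it. This partitions the nodes into vertical \emph{heavy paths}~\cite{ST}. For a heavy path $P$, let $T(P)$ be the subtree rooted at the top of $P$, and let $V(P)=\{u: T_u\subseteq T(P)\}$. The number of leaves below the current node at least halves whenever a descending path enters a new heavy path. Hence each vertex lies in $V(P)$ for at most
\[
\lambda=1+\log\ell
\]
heavy paths $P$. The subtree of a pending vertex is a subpath of a single heavy path.

Give each vertex $u$ exactly $\lceil 32n\,y_u\rceil$ \emph{tokens}. There are at most $33nY$ tokens in all. A token has the same exits as its owner. We apply the notation $I(\cdot,\cdot)$ and $V(P)$ to tokens through their owners.

\begin{lemma}\label{lem:split}
For every pending vertex $w$, the path $T_w$ has an upper subpath and a lower subpath with the following properties. Let $D(w)$ be the set of tokens with a downward exit in the upper subpath, and $U(w)$ the set of tokens with an upward exit in the lower subpath. Then $|D(w)|,|U(w)|\ge8n$, and $w\in I(u,v)$ for all $u\in D(w)$ and $v\in U(w)$.
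\end{lemma}

\begin{proof}
Write $T_w=t_0\dots t_k$ from top to bottom. Let $D_i$ be the set of tokens with a downward exit in $t_0\dots t_i$, and $U_i$ the set of tokens with an upward exit in $t_i\dots t_k$. Since $y_w<1/2$, the constraint for $(w,t_i)$ gives $|D_i|+|U_i|\ge16n$. Also, $D_0=U_k=\emptyset$. So there is a largest $i$ with $|U_i|\ge8n$, and it satisfies $i<k$ and $|D_{i+1}|\ge8n$. Take $D(w)=D_{i+1}$ and $U(w)=U_i$. The two subpaths share only the edge $t_it_{i+1}$, so Lemma~\ref{lem:exits}(a) applies.
\end{proof}

\subsection{Exits along a path}\label{ss:paths}

Fix a path $P=t_0\dots t_L$ of $T$. Let $\rho(i)$ be the largest $j$ such that some $T_x$ contains both $t_i$ and $t_j$. Adjacent cliques of $T$ intersect, so $\rho(i)>i$ for $i<L$. The function $\rho$ is non-decreasing, because a subtree containing $t_i$ and $t_{\rho(i)}$ contains all nodes between them.

Let $e(u,r)$ be the largest $i$ with $t_i\in B(u,r)$, or $-1$ if there is none. If $e(u,r)=i\ge0$, then a subtree that meets $B(u,r)$ and contains a later node of $P$ must contain $t_i$. Thus
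\begin{equation}\label{eq:jump}
e(u,r)\ge0\quad\Longrightarrow\quad e(u,r+1)=\rho(e(u,r)).
\end{equation}
Say that $u$ has an \emph{exit at $h$} if $(t_h,t_{h+1})$ is an exit of $u$. By~\eqref{eq:jump}, the next exit after one at $h$ is at $\rho(h)$, and there is none if $\rho(h)=L$.

\begin{lemma}\label{lem:sweep}
Let $M$ be a set of tokens, and let $M[i,j]$ be the set of tokens of $M$ with an exit at some $h$ with $i\le h\le j$. One can compute in polynomial time a family of at most $2|M|/n$ sets of $n$ tokens, such that every $M[i,j]$ of size at least $4n$ contains a member of the family.
\end{lemma}

\begin{proof}
We sweep $h=0,\dots,L-1$ and maintain a queue. Before step $h$, the queue holds the tokens of $M$ that have an exit before $h$. They are sorted by a \emph{key}, which is the index of their next exit, or $L$ if there is none. In step $h$, we move the tokens of key $h$ from the front to the back, keeping their order. We then append, one at a time, the tokens whose first exit is at $h$. All these tokens receive the key $\rho(h)$. Every other key has the form $\rho(h')$ with $h'<h$, so the queue stays sorted. After step $j$, the set $M[i,j]$ consists of the tokens moved or appended in steps $i,\dots,j$. It is therefore a final segment of the queue.

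Now close the queue into a cycle. Moving tokens from the front to the back does not affect the cyclic order, so this order changes only by insertions. We maintain a partition of the cycle into arcs. The first token forms an arc, and each later token joins the arc of one of its neighbours. When an arc reaches $2n$ tokens, we cut it into two arcs of $n$ tokens and add both sets to the family. Each cut increases the number of arcs by one, and after the first cut every arc has at least $n$ tokens. So there are at most $|M|/n$ cuts.

After step $j$, the set $M[i,j]$ is an interval of the cycle. An interval that contains no whole arc meets at most two arcs, and so has fewer than $4n$ tokens. Hence, if $|M[i,j]|\ge4n$, then $M[i,j]$ contains a whole arc. This arc was created by a cut, and it still contains the set recorded at that cut.
\end{proof}

We can afford to apply Lemma~\ref{lem:sweep} to the tokens of $V(P)$ for every heavy path $P$, but not to all tokens. The next lemma deals with the tokens outside $V(P)$.

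\begin{lemma}\label{lem:nested}
Let $P$ be a heavy path and $v$ a vertex. For $w$ with $T_w\subseteq P$, put $O(w)=\{u\notin V(P): w\in I(u,v)\}$. The sets $O(w)$ are totally ordered by inclusion.
\end{lemma}

\begin{proof}
Write $P=t_0\dots t_L$ from top to bottom, and let $u\notin V(P)$. Every non-empty ball of $u$ has a node outside $T(P)$, so it meets $P$ in an initial segment. Suppose that $e(u,r)=-1$. Then $B(u,r)$ is disjoint from $T(P)$, so every subtree $T_x$ with $d(u,x)\le r+1$ has a node outside $T(P)$. If such a subtree meets $P$, it contains $t_0$. Hence $e(u,r+1)\le\rho(0)$. Together with~\eqref{eq:jump} and the monotonicity of $\rho$, this shows that for $u,u'\notin V(P)$ the condition
\begin{equation}\label{eq:order}
e(u,r)\ge0\quad\text{and}\quad e(u,r)\ge e(u',r')
\end{equation}
is preserved when $r$ and $r'$ both increase by one.

Let $i(w)$ be the index of the top node of $T_w$. For $u\notin V(P)$ we have $u\ne w$, and therefore
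\[
u\in O(w)\iff d(u,w)\le d(u,v)-d(v,w)\iff e\bigl(u,\,d(u,v)-d(v,w)-1\bigr)\ge i(w).
\]
Take $w,w'$ with $d(v,w)\ge d(v,w')$, and suppose that some $u'$ lies in $O(w')\setminus O(w)$. Let $u\in O(w)$. Then~\eqref{eq:order} holds for $r=d(u,v)-d(v,w)-1$ and $r'=d(u',v)-d(v,w)-1$. It still holds after both radii increase by $d(v,w)-d(v,w')$. As $u'\in O(w')$, it follows that $u\in O(w')$. Thus $O(w)\subseteq O(w')$.
\end{proof}

\subsection{The algorithm}\label{ss:alg}

\begin{lemma}\label{lem:greedy}
Let $\mu\ge2$. Given at most $\mu Y$ sets of at least $n$ tokens each, one can find in polynomial time $O(Y\log\mu)$ tokens that meet all of them.
\end{lemma}

\begin{proof}
There are at most $33nY$ tokens, so some token lies in at least a $1/(33Y)$ fraction of the sets not yet met. After $\lceil33Y\ln\mu\rceil$ greedy choices, at most $Y$ sets remain. Take one token from each.
\end{proof}

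\begin{proof}[Proof of Theorem~\ref{thm:alg}]
\emph{First round.} For every heavy path $P$, apply Lemma~\ref{lem:sweep} to the tokens of $V(P)$, once in each direction of $P$. Each token is used for at most $\lambda$ paths, so we obtain at most $132\lambda Y$ sets. Hit them using Lemma~\ref{lem:greedy}, and let $S_1$ be the set of owners of the chosen tokens. Then $|S_1|=O(Y\log(2\lambda))$.

Consider a pending vertex $w$ with $T_w\subseteq P$. A ball that defines an upward exit on $P$ lies in $T(P)$, so all tokens of $U(w)$ belong to $V(P)$. Since $|U(w)|\ge 8n$, some vertex $v(w)\in S_1\cap V(P)$ owns a token of $U(w)$. If at least $4n$ tokens of $D(w)$ belong to $V(P)$, then $S_1$ also contains the owner of a token of $D(w)$, and $w$ is covered by Lemma~\ref{lem:split}. Otherwise, we call $w$ \emph{deferred}. In this case, again by Lemma~\ref{lem:split}, at least $4n$ tokens $u\notin V(P)$ satisfy $w\in I(u,v(w))$.

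\emph{Second round.} Fix a heavy path $P$ and a vertex $v\in S_1\cap V(P)$. Consider the deferred vertices $w$ with $T_w\subseteq P$ and $v(w)=v$, if there are any. By Lemma~\ref{lem:nested}, their sets $O(w)$ form a chain. Record the set of tokens owned by the smallest member of this chain. It has at least $4n$ tokens, and the owner of any of them, together with $v$, covers all these vertices $w$. We record at most $\lambda|S_1|=O(Y\lambda\log(2\lambda))$ sets in total. Hit them using Lemma~\ref{lem:greedy}, and let $S_2$ be the set of owners of the chosen tokens. Then $|S_2|=O(Y\log(2\lambda))$.

The set $S_0\cup S_1\cup S_2$ is geodetic. Its size is $O(Y\log(2\lambda))=O(g(G)\log\log(\ell+2))$, and every step takes polynomial time.
\end{proof}

\section{Hardness for chordal graphs}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. A \emph{$(\Delta,m)$-hypergraph} $\mathcal H$ has a ground set $X$ and $\Delta\ge2$ families $\mathcal E_1,\dots,\mathcal E_\Delta$, each consisting of $m$ pairwise disjoint non-empty subsets of $X$, called \emph{hyperedges}. We write $\tau(\mathcal H)$ for the smallest size of a set that meets all $\Delta m$ hyperedges.

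\subsection{Overview of the reduction}

We first show that $\tau(\mathcal H)$ is hard to approximate within $\Omega(\log\Delta)$, even when $\Delta$ grows slowly with the input. We then encode $\mathcal H$ in a chordal graph. The elements of $X$ become subtrees of a subdivided star with $\Delta$ legs. The hyperedges of $\mathcal E_j$ become \emph{demand} vertices on the $j$th leg.

A demand is covered by one of its elements together with a partner further down the leg. A single star would need $\Delta m$ partners, and this cost would hide the gap. We therefore arrange the stars in a $\Delta$-ary tree with $\Delta$ levels. Tracks allow each partner to serve one demand on every level, which reduces the cost of the partners to $m$ per copy of $\mathcal H$. The graph grows by a factor of about $\Delta^\Delta$, so we can take $\Delta$ to be a small power of $\log n$.

\subsection{Construction of the hypergraph}

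A \textsc{Label Cover} instance is a bipartite multigraph $(A_1\cup A_2,E)$ with alphabets $\Sigma_1,\Sigma_2$ and a possibly partial map $\pi_e\colon\Sigma_1\to\Sigma_2$ for each edge $e$. A labelling gives each vertex of $A_i$ a label from $\Sigma_i$. It satisfies the edge $e=ab$, where $a\in A_1$, if $\pi_e$ maps the label of $a$ to the label of $b$. The \emph{value} is the largest fraction of edges satisfied by a labelling.

\begin{theorem}[Moshkovitz and Raz~\cite{MR}]\label{thm:MR}
For every $\varepsilon>0$, which may depend on $s$, a \textsc{3-Sat} formula of size $s$ can be reduced to a \textsc{Label Cover} instance with at most $s^{1+o(1)}\mathrm{poly}(1/\varepsilon)$ edges, $\log|\Sigma_1|\le\mathrm{poly}(1/\varepsilon)$ and $|\Sigma_2|\le\mathrm{poly}(1/\varepsilon)$. The value is $1$ if the formula is satisfiable, and at most $\varepsilon$ otherwise. The reduction is deterministic, and takes time polynomial in $s$, $1/\varepsilon$ and the alphabet sizes.
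\end{theorem}

We need a regular instance of small degree. The techniques for this are standard (compare~\cite{MR,DH}), and we include the argument to keep track of the parameters. A \emph{$\delta$-expander} is a regular multigraph whose normalized non-trivial eigenvalues have absolute value at most $\delta$. For every number of vertices, a $\delta$-expander of degree $\mathrm{poly}(1/\delta)$, depending only on $\delta$, can be built in polynomial time~\cite{HLW,Din}. By Gillman's bound~\cite{Gil}, a uniformly random walk with $t$ vertices in a $\frac12$-expander visits a fixed set of density $\mu$ more than $(\mu+\varepsilon)t$ times with probability at most $2e^{-\Omega(\varepsilon^2t)}$.

\begin{lemma}\label{lem:regular}
In Theorem~\ref{thm:MR}, the multigraph can be made regular of degree $\mathrm{poly}(1/\varepsilon)$. The size and the running time grow by a factor $2^{\mathrm{poly}(1/\varepsilon)}$, and the bound $\varepsilon$ on the value becomes $4\varepsilon$.
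\end{lemma}

\begin{proof}
We discard isolated vertices and replace the others by copies, in two steps. Copies of edges keep their maps, so value $1$ is preserved.

\emph{Left side.} Choose $t=\mathrm{poly}(1/\varepsilon)$ so that Gillman's bound is at most $\varepsilon/|\Sigma_1|$. For each $a\in A_1$, put a $\frac12$-expander of constant degree $D_0$ on the set $E_a$ of edges at $a$. Replace $a$ by one copy for each walk $(e_1,\dots,e_t)$ in this expander, and join this copy to the right ends of $e_1,\dots,e_t$. Every original edge now has exactly $tD_0^{t-1}$ copies.

Fix a labelling of $A_2$, and let $\mu_a$ be the largest fraction of $E_a$ that one label of $a$ satisfies. By a union bound over $\Sigma_1$, for all but an $\varepsilon$ fraction of the copies of $a$, no label satisfies more than $(\mu_a+\varepsilon)t$ edges. So the value increases by at most $2\varepsilon$. All left degrees are now $t$, and all right degrees are multiples of $t$.

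\emph{Right side.} For each $b\in A_2$, split the edges at $b$ into groups of size $t$. Put an $\varepsilon$-expander of degree $D=\mathrm{poly}(1/\varepsilon)$ on the groups, and let $Q$ be its normalized adjacency matrix. Replace $b$ by one copy per group. Replace each edge $ab$ by $D$ edges from $a$, going to the copies of the $D$ neighbours of its group. All degrees become $tD$.

Fix a labelling. For $\beta\in\Sigma_2$, let $f_\beta$ give, for each group at $b$, the fraction of its edges whose left label is mapped to $\beta$. Let $h_\beta$ be the indicator function of the copies of $b$ labelled $\beta$. Use the uniform measure on the groups. The fraction of satisfied edges at the copies of $b$ is
\[
\sum_\beta\langle f_\beta,Qh_\beta\rangle\le\sum_\beta\mathbb E f_\beta\,\mathbb E h_\beta+\varepsilon\sum_\beta\|f_\beta\|\,\|h_\beta\|\le\max_\beta\mathbb E f_\beta+\varepsilon .
\]
The last step uses Cauchy--Schwarz, with $\sum_\beta\|f_\beta\|^2\le1$ and $\sum_\beta\|h_\beta\|^2=1$. Before this step, the best label of $b$ satisfies a fraction $\max_\beta\mathbb Ef_\beta$ of its edges. So the value increases by at most $\varepsilon$.
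\end{proof}

\begin{lemma}\label{lem:hypergraph}
There is a constant $k_0$ with the following property. Given a \textsc{3-Sat} formula of size $s$ and an integer $k$ with $k_0\le k\le\frac13\log\log s$, one can build in time $s^{O(1)}$ a $(\Delta,m)$-hypergraph $\mathcal H$ with $\Delta\le4^k$, such that $\tau(\mathcal H)\le2m$ if the formula is satisfiable, and $\tau(\mathcal H)>km/2$ otherwise.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:regular} with $\varepsilon=1/(4k^2)$. This takes polynomial time, because $2^{\mathrm{poly}(k)}=s^{o(1)}$. Let $m=|A_1|=|A_2|$. By K\H{o}nig's theorem, $E$ splits into $\mathrm{poly}(k)$ perfect matchings. We may assume that no $\pi_e$ has an empty domain, since otherwise the formula is unsatisfiable.

Next we build a family $\mathcal C$ of subsets of $\Sigma_2$ with the following property. For all disjoint $P,P'\subseteq\Sigma_2$ with $|P|+|P'|\le k$, some $C\in\mathcal C$ avoids $P$ and contains $P'$. There are at most $(2|\Sigma_2|+1)^k$ such pairs, and a random subset works for a given pair with probability at least $2^{-k}$. A greedy choice among all subsets of $\Sigma_2$ therefore gives $|\mathcal C|\le2^k\,\mathrm{poly}(k)$, in time $2^{\mathrm{poly}(k)}$.

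Let $X=(A_1\times\Sigma_1)\cup(A_2\times\Sigma_2)$. For each edge $e=ab$ and each $C\in\mathcal C$, create the hyperedge
\[
\{(a,\alpha):\pi_e(\alpha)\in C\}\cup\{(b,\beta):\beta\notin C\}.
\]
One perfect matching and one set $C$ give $m$ disjoint non-empty hyperedges. Hence we obtain a $(\Delta,m)$-hypergraph with $\Delta\le2^k\,\mathrm{poly}(k)$, which is at most $4^k$ when $k_0$ is large.

A labelling that satisfies all edges gives $2m$ elements that meet all hyperedges. Conversely, let $J$ meet all hyperedges, with $|J|\le km/2$. Let $J_v$ be the set of labels that $J$ pairs with the vertex $v$. By regularity, the average of $|J_a|+|J_b|$ over the edges $ab$ is at most $k/2$. So at least half of the edges have $|J_a|+|J_b|\le k$. For each such edge $e$, the sets $\pi_e(J_a)$ and $J_b$ intersect. Otherwise, some $C\in\mathcal C$ avoids the first and contains the second, and $J$ misses the hyperedge of $e$ and $C$.

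Give each vertex $v$ a random label from $J_v$, or any label if $J_v$ is empty. Each of the above edges is satisfied with probability at least $4/k^2$. So the value is at least $2/k^2>4\varepsilon$, and the formula is satisfiable.
\end{proof}

\subsection{Construction of the chordal graph}

Let $\mathcal H$ be a $(\Delta,m)$-hypergraph, and put $W=\Delta^\Delta$. Let $F$ be the complete $\Delta$-ary rooted tree of height $\Delta$. It has $W$ leaves and fewer than $W$ internal nodes. Give each leaf $m$ \emph{slots}, and fix a linear order on all $Wm$ slots. For a node $c$ of $F$, let $Z(c)$ be the set of slots of the leaves in the subtree rooted at $c$.

\medskip\noindent\textbf{The copies.} An internal node $f$ of depth $i$ \emph{hosts} $\Delta^{\Delta-i-1}$ copies of $\mathcal H$. Each of the depths $0,\dots,\Delta-1$ hosts $\Delta^{\Delta-1}$ copies, so there are $W$ copies in total. If $c$ is the $j$th child of $f$, then $|Z(c)|=m\Delta^{\Delta-i-1}$. Fix a bijection between $Z(c)$ and the pairs $(K,e)$, where $K$ is a copy hosted by $f$ and $e\in\mathcal E_j$.

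\medskip\noindent\textbf{The host tree.} The rooted tree $T$ has the following nodes.
\begin{itemize}
\item For each internal node $f$ of $F$, it has a node $f^+$ with a single child $f^-$.
\item For each non-root node $c$ of $F$, it has a vertical path, the \emph{leg} of $c$. From top to bottom, the leg lists two nodes $p(c,z),q(c,z)$ for each slot $z\in Z(c)$, in increasing order of $z$.
\end{itemize}
If $f$ is the parent of $c$, then the leg of $c$ hangs from $f^-$. If $c$ is internal, then $c^+$ is the child of the last node of this leg. Counting its root, $T$ has $W+1$ leaves.

\medskip\noindent\textbf{The vertices.} The graph $G$ is the intersection graph of the following subtrees of $T$.
\begin{enumerate}
\item \emph{Markers.} The single nodes $f^+$ and $f^-$, for each internal node $f$.
\item \emph{Partners.} For each slot $z$, the single node $q(c,z)$, where $c$ is the leaf that owns $z$.
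\item \emph{Hubs.} For each internal node $f$, the subtree formed by $f^+$, $f^-$ and the legs of all children of $f$.
\item \emph{Tracks.} For each non-root internal node $f$, each child $c$ of $f$ and each $z\in Z(c)$, the path from $q(f,z)$ to $q(c,z)$.
\item \emph{Demands.} For each copy $K$ and each hyperedge $e$, the edge $p(c,z)q(c,z)$, where $z\in Z(c)$ is the slot assigned to $(K,e)$.
\item \emph{Elements.} For each copy $K$, hosted by $f$ say, and each $x\in X$, the smallest subtree that contains $f^+$, $f^-$ and the node $p(c,z)$ of the demand of $(K,e)$ for every hyperedge $e$ containing $x$.
\end{enumerate}
Every subtree meets a hub, and the tracks connect the hubs, so $G$ is connected. It is chordal, its leafage is at most $W+1$, and it can be built in time polynomial in $W$ and the size of $\mathcal H$.

The hyperedges of each $\mathcal E_j$ are disjoint, so the definition of an element uses at most one node from each leg. Inspecting the six types of vertices gives the following property.
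\begin{itemize}
\item[($*$)] Let $pq$ be the demand of $(K,e)$, with $p$ above $q$. The vertices whose subtree contains $p$ but not $q$ are exactly the elements $(K,x)$ with $x\in e$.
\end{itemize}

\subsection{Proofs}

\begin{lemma}\label{lem:complete}
We have $g(G)\le W(\tau(\mathcal H)+m+2)$.
\end{lemma}

\begin{proof}
Let $J$ be a smallest set that meets all hyperedges. Let $S$ consist of all markers, all partners, and the elements $(K,x)$ for all copies $K$ and all $x\in J$. Its size is as claimed. Every hub, track and element contains an edge $f^+f^-$, and so is covered by the two markers of $f$.

Let $v$ be the partner of a slot $z$. We claim that for every non-root node $c$ with $z\in Z(c)$, some ball of $v$ has $q(c,z)$ as its top node. If $c$ is a leaf, take the ball of radius $0$. Suppose that the claim holds for $c$, and that the parent $f$ of $c$ is not the root. The top of the next ball is the highest node of a subtree that contains $q(c,z)$. The only such subtrees that reach above $f^+$ are the tracks from $q(f,z')$ to $q(c,z')$ with $z'\in Z(c)$ and $z'\ge z$. The highest of them starts at $q(f,z)$. This proves the claim.

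Now consider the demand of $(K,e)$, with nodes $p=p(c,z)$ and $q=q(c,z)$. By the claim, $(q,p)$ is an exit of the partner of $z$. By~($*$), $(p,q)$ is an exit of the element $(K,x)$ for any $x\in J\cap e$. So $S$ covers the demand, by Lemma~\ref{lem:exits}(a).
\end{proof}

\begin{lemma}\label{lem:sound}
We have $g(G)\ge W\tau(\mathcal H)$.
\end{lemma}

\begin{proof}
Let $S$ be a geodetic set, and suppose that the demand $pq$ of $(K,e)$ is not in $S$. By Lemma~\ref{lem:exits}(b) with $t=q$, some ball $B(u,r)$ with $u\in S$ contains $p$ but not $q$. By~($*$), some element $u'=(K,x)$ with $x\in e$ satisfies $d(u,u')\le r$.

Let $h$ be the hub of the node that hosts $K$. Since $T_{u'}\subseteq T_h$, the vertex $u'$ and all its neighbours are equal or adjacent to $h$. If $r\ge1$, this gives $d(u,h)\le r$, and so $q\in B(u,r)$, a contradiction. Hence $r=0$ and $u'=u\in S$.

Thus, for every pair $(K,e)$, the set $S$ contains either its demand or an element $(K,x)$ with $x\in e$. Replacing each such demand by any member of its hyperedge, we get a set that meets all hyperedges of $K$. So $S$ contains at least $\tau(\mathcal H)$ demands and elements of each of the $W$ copies.
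\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply the construction to the hypergraph of Lemma~\ref{lem:hypergraph}, with $k_0\ge3$. We have
\[
W+1\le2^{2k4^k}+1\le2^{8^k}\le s .
\]
So $G$ is built in polynomial time, has order $n\le s^{O(1)}$, and has leafage at most $2^{8^k}$. If the formula is satisfiable, then $g(G)\le W(3m+2)\le5Wm$ by Lemma~\ref{lem:complete}. Otherwise, $g(G)>kWm/2$ by Lemma~\ref{lem:sound}. A $(k/10)$-approximation distinguishes these two cases.

Taking $k=\lfloor\frac13\log\log s\rfloor=\Omega(\log\log n)$ proves the first statement. Taking the constant $k=\lfloor\frac13\log\log\ell\rfloor$ proves the second. In both cases, formulas of bounded size are solved directly.
\end{proof}

\section{Hardness for interval graphs}\label{sec:interval}

We prove both parts of Theorem~\ref{thm:interval} with one reduction. A \emph{bipartite constraint system} is a bipartite graph $(A_1\cup A_2,E)$ without isolated vertices, with a domain $[N]=\{1,\dots,N\}$ and a relation $R_e\subseteq[N]^2$ for each edge. An assignment $\varphi$ of values to the vertices satisfies $e=ab$, where $a\in A_1$, if $(\varphi(a),\varphi(b))\in R_e$. We use two known results.
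\begin{enumerate}[label=(\roman*)]
\item Deciding whether all edges can be satisfied is W[1]-hard for the parameter $k=|E|$. Under ETH, it cannot be done in time $f(k)N^{o(k/\log k)}$. This is Marx's lower bound for \textsc{Partitioned Subgraph Isomorphism}~\cite{Marx}, after subdividing each constraint with an equality to make the graph bipartite.
\item There are constants $N$, $D$ and $\eta>0$ such that, for maximum degree at most $D$, it is NP-hard to distinguish satisfiable systems from those in which every assignment violates at least $\eta|E|$ edges. This is the PCP theorem for the clause--variable graph of \textsc{3-Sat} with bounded occurrences~\cite{ALMSS,Feige}.
\end{enumerate}

\subsection{Construction}

\noindent\textbf{Cells and chains.} Create a \emph{cell} for each edge $e$, with relation $R_e$. For each vertex $v$, create two cells $v',v''$ with the equality relation. The number $m$ of cells satisfies $|E|\le m\le5|E|$. Each cell will receive a pair from its relation, whose entries are its \emph{left value} and its \emph{right value}.

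A vertex $v\in A_1$ with incident edges $e_1,\dots,e_r$ has the \emph{left chain} $(v',e_1,\dots,e_r,v'')$ and the \emph{right chain} $(v'',v')$. For $v\in A_2$, left and right are exchanged. Each cell lies in exactly one left chain and one right chain. If left values are non-increasing along the left chain of $v$, and right values are non-increasing along its right chain, then these inequalities close into a cycle. All the values involved are then equal.

\medskip\noindent\textbf{Windows.} Each cell $c$ gets four \emph{windows} $W_1(c),\dots,W_4(c)$. These are translates of $[0,2N+1]$, and all $4m$ of them are pairwise disjoint. The windows $W_i(\cdot)$ form \emph{zone} $i$, and the zones appear from left to right in the order $1,2,3,4$. In zone~2, the windows of each left chain are consecutive and follow the order of the chain. In zone~3, the same holds for each right chain. We write $(i,c,x)$ for the point with coordinate $x$ in $W_i(c)$.

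\medskip\noindent\textbf{Intervals.} The graph $G$ is the intersection graph of the following closed intervals.
\begin{enumerate}
\item The $4m$ windows.
\item The \emph{point intervals} $(1,c,1)$ and $(4,c,2)$ for each cell $c$, and two distinct points in each of the three gaps between zones.
\item The \emph{left connectors} $[(1,c,2),(2,c,2x)]$ and the \emph{right connectors} $[(3,c,2x+1),(4,c,1)]$, for each cell $c$ and each $x\in[N]$.
\item The \emph{value intervals} $[(2,c,2y+1),(3,c,2x)]$, for each cell $c$ and each pair $(y,x)$ in its relation.
\item The \emph{links} $[(i,c,2x),(i,c',2x-1)]$ for each $x\in[N]$, whenever $c'$ directly follows $c$ in a left chain (for $i=2$) or in a right chain (for $i=3$).
\item One long interval that contains all the others in its interior.
\end{enumerate}
The graph has diameter~$2$. So an interval outside a set $S$ is covered by $S$ if and only if it contains the right end of a member of $S$ and, strictly later, the left end of a member of $S$. The $2m+6$ point intervals are simplicial.

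\subsection{Proofs}

\begin{lemma}\label{lem:int-yes}
If the system is satisfiable, then $g(G)\le5m+6$.
\end{lemma}

\begin{proof}
A satisfying assignment gives each cell $c$ a pair $(y,x)$, such that the values are constant along each chain. Take all point intervals. For each cell, take the value interval of $(y,x)$, the left connector ending at $(2,c,2y)$, and the right connector starting at $(3,c,2x+1)$.

Every window now contains a right end followed by a left end. In a chain with common value $z$, these ends have coordinates $2z$ and $2z+1$ in each window. A link with parameter $x$ contains them in its first window if $x\le z$, and in its second window otherwise. Every remaining interval contains the two points of a gap.
\end{proof}

\begin{lemma}\label{lem:int-no}
Let $D$ be the maximum degree of the system. If $G$ has a geodetic set of size $5m+6+t$, then $t\ge0$ and some assignment violates at most $4Dt$ edges.
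\end{lemma}

\begin{proof}
Let $S$ be such a set, and let $S'$ consist of its $3m+t$ members that are not point intervals. Every window belongs to $S'$ or contains a right end followed by a left end of members of $S$. No interval ends in a window of zone~1 before its point interval, and none starts in a window of zone~4 after its point interval. Hence each window of zones $1,2,3$ contains a left end of a member of $S'$, and each window of zones $2,3,4$ contains a right end of a member of $S'$. In particular, $t\ge0$.

These requirements account for all but $t$ left ends and all but $t$ right ends. So at most $2t$ windows contain more left ends, or more right ends, of members of $S'$ than required. Call a cell \emph{clean} if none of its four windows does. If $c$ is clean, then $W_1(c)\notin S'$. So $S'$ contains a left connector of $c$, which supplies the only right end in $W_2(c)$. Likewise, a right connector of $c$ supplies the only left end in $W_3(c)$.

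Consider a left chain whose cells are all clean. None of its links and none of its windows in zone~2 belongs to $S'$, since each would supply a second right end. Hence, for each cell $c$ of the chain, the only left end in $W_2(c)$ comes from a value interval of $c$. This is the only value interval of $c$ in $S$.

Let $2x_c$ and $2y_c+1$ be the coordinates of the right end and of the left end in $W_2(c)$. Since this window is covered, $x_c\le y_c$. Let $c'$ follow $c$, and consider the link between them with parameter $y_{c'}$. It misses the left end in $W_2(c')$, so it must contain both ends in $W_2(c)$. This gives $y_{c'}\le x_c$. Hence the left values $y_c$ are non-increasing along the chain.

In a right chain whose cells are all clean, a link or a window of zone~3 in $S'$ would supply a second left end. So the only right end in each $W_3(c)$ comes from the only value interval of $c$ in $S$. With the same notation for zone~3, we get $x_{c'}\le y_{c'}\le x_c$. Hence the right values $x_c$ are non-increasing along the chain.

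Call a vertex \emph{good} if all cells of its two chains are clean. The values along the chains of a good vertex are all equal, and we assign this value to it. Other vertices get arbitrary values. An edge with two good ends is satisfied, as the value interval of its cell shows. Each cell lies in the chains of at most two vertices, so at most $4t$ vertices are not good. They are incident with at most $4Dt$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The graph $G$ has $O(mN^2)$ vertices. By Lemmas~\ref{lem:int-yes} and~\ref{lem:int-no}, we have $g(G)\le5m+6$ if and only if the system is satisfiable. Since $5m+6=O(|E|)$, part~(a) follows from~(i). If every assignment violates at least $\eta|E|$ edges, then Lemma~\ref{lem:int-no} gives $g(G)\ge5m+6+\eta m/(20D)$. So part~(b) follows from~(ii).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unless $\mathrm P=\mathrm{NP}$, the optimal approximation ratio for \MGS{} is $\Theta(\log\log n)$ on chordal graphs, and it is bounded but bounded away from~$1$ on interval graphs. On both classes, the problem is W[1]-hard when parameterized by the geodetic number.

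We made no attempt to optimize the constants. What is the best ratio on interval graphs?

Theorem~\ref{thm:alg} gives the ratio $O(\log\log g(G))$ in polynomial time, while Theorem~\ref{thm:hard} rules out a constant ratio only for polynomial-time algorithms. Is there a constant-factor approximation on chordal graphs that runs in time $f(g(G))\,n^{O(1)}$?

\end{document}
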